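\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}
  {\endinnercustomcor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
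\DeclareMathOperator{\Per}{Per}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cH}{\mathcal{H}}

\title[CMC foliations of homogeneous spaces]{CMC foliations of homogeneous spaces of polynomial growth are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a foliation of a homogeneous Riemannian manifold of polynomial volume growth by hypersurfaces of constant mean curvature, the constant being allowed to depend on the leaf, has only minimal leaves. There is no restriction on the dimension or on the sign of the curvature, so the result covers every left invariant metric on every nilpotent Lie group. For spaces of polynomial growth, this proves the mean curvature bound conjectured in dimension three by Meeks III, Mira, P\'erez, and Ros, and extends it to all dimensions. We also show that the CMC foliations of a compact homogeneous manifold are exactly the kernels of its nonzero harmonic one-forms.
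\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 2008, Meeks III, P\'erez, and Ros \cite{MPR} stated several conjectures on \emph{CMC foliations}, that is, codimension one foliations in which each leaf has its own constant mean curvature $H$. One of them \cite[Conjecture 9.12]{MPR} describes the leaves of such a foliation of the Heisenberg group as minimal graphs or vertical planes. Its assertion about the mean curvature is the following:

\begin{conjecture}\label{conj:nil}
Every leaf of a CMC foliation of $\mathrm{Nil}_3$ is minimal.
\end{conjecture}

This was later placed in a wider setting by Meeks III, Mira, P\'erez, and Ros. A homogeneous three-manifold $X$ diffeomorphic to $\R^3$ has a critical mean curvature $H(X)$, equal to half of its Cheeger constant \cite[Theorem 1.4]{MMPR}. Their conjecture on the CMC foliations of $X$ (see \cite{MP12} and \cite[Section 15]{MPT}) contains the following bound:

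\begin{conjecture}\label{conj:hom}
The leaves of any CMC foliation of $X$ satisfy $|H|\le H(X)$.
\end{conjecture}

If $X$ has polynomial volume growth, then $H(X)=0$, and the bound says that the leaves are minimal. The same conclusion was conjectured for $\R^{n+1}$, for every $n$, in \cite[Conjecture 5.1]{MPR}. This article treats the common extension of these statements:

\begin{problem}\label{problem:main}
Let $X$ be a homogeneous Riemannian manifold, of any dimension, with polynomial volume growth. Must every leaf of a CMC foliation of $X$ be minimal?
\end{problem}

For $\R^3$, the answer was given by Barbosa, Gomes, and Silveira \cite{BGS} in 1987, when $H$ is the same on all leaves, and by Meeks III \cite{Meeks} in 1988 in general. In 1991, Barbosa, Kenmotsu, and Oshikiri \cite{BKO} treated compact manifolds with nonnegative Ricci curvature. The spaces $\R^4$ and $\R^5$ were handled in \cite{MPR}. In 2026, Sampaio and da Silva \cite{SS26a} solved the case of $\R^{n+1}$ for all $n$. They then proved in \cite{SS26b} that $|H|\le(n+1)\sqrt{K_0}$ in any complete $(n+1)$-manifold with sectional curvature at least $-K_0$. Partial results on the Heisenberg group appear in \cite{SS24}, and related theorems on a single hypersurface of finite index appear in \cite{AdC} and \cite{Niu}.

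The minimality theorems just listed rely on nonnegative ambient curvature, which makes the potential $|A|^2+\Ric(N,N)$ of the Jacobi operator at least $nH^2$. They do not apply to any nonabelian nilpotent group, since every left invariant metric on such a group has directions of negative Ricci curvature \cite{Milnor}.

We answer Problem \ref{problem:main} affirmatively in all cases. Our results are the following:

\begin{customthm}{\ref*{thm:main}}
Let $X$ be a connected homogeneous Riemannian manifold with polynomial volume growth. Then every leaf of a CMC foliation of $X$ is minimal.
\end{customthm}

\begin{customcor}{\ref*{cor:nil}}
Every CMC foliation of a connected nilpotent Lie group, with any left invariant metric, is minimal. Moreover, Conjecture \ref{conj:hom} holds for all left invariant metrics on $\mathrm{Nil}_3$ and on $\widetilde{\mathrm E}(2)$.
\end{customcor}

\begin{customthm}{\ref*{thm:compact}}
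Let $X$ be a compact connected homogeneous Riemannian manifold. A codimension one foliation of $X$ is a CMC foliation if and only if it is defined by a nonzero harmonic one-form. In particular, $X$ has a CMC foliation if and only if $b_1(X)>0$.
\end{customthm}

Here $\widetilde{\mathrm E}(2)$ is the universal cover of the group of orientation preserving motions of the plane. The nonexistence statement in Theorem \ref{thm:compact} was known when $\Ric>0$ \cite{BKO} and for homogeneous three-spheres \cite[Section 15]{MPT}. Horospheres show that the growth hypothesis in Theorem \ref{thm:main} cannot be dropped. We do not settle Conjecture \ref{conj:hom} for spaces of exponential growth; among the spaces with $H(X)=0$, this leaves only $\mathrm{Sol}_3$. We also do not address the shape of the minimal leaves in $\mathrm{Nil}_3$.

The proof of Theorem \ref{thm:main} takes place on a Lie group. We first bound $H$ by the method of \cite{SS26a,SS26b}. If $H\not\equiv0$, translates of leaves whose mean curvature approaches the supremum converge to a stable CMC hypersurface, possibly singular, with polynomial area growth. The main step is Proposition \ref{prop:int}, which needs no positivity of the potential: on such a hypersurface, a bounded Jacobi function that is the divergence of a bounded vector field is small on average. Killing fields are unbounded in general, but each is bounded modulo a smaller ideal of the Lie algebra. By taking successive limits we make the hypersurface tangent to larger and larger ideals, and finally to the whole Lie algebra, which is absurd.

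\section{Preliminaries}

\subsection{Setting and notation}

All foliations are of class $C^\infty$. For a hypersurface of dimension $n$ with unit normal $N$, we write
\[
A:=-\nabla N,\qquad h:=\tr A=nH,\qquad q:=|A|^2+\Ric(N,N),
\]
where $A$ acts on tangent vectors. Thus a Euclidean sphere has $h>0$ for its inner normal, and $|A|^2\ge h^2/n$. If $N$ is a unit normal field of a foliation $\F$, then $h=-\divg N$ is a smooth function on the ambient manifold, and $T:=\nabla_NN$ is tangent to the leaves. The foliation is CMC if $h$ is locally constant along the leaves, for any local choice of $N$. Operators on a leaf $L$ carry the index $L$.

For a Lie group $G$ with a left invariant metric, $\g$ is the Lie algebra, $e$ is the identity, $d$ is the distance, and $B_R(x)$ is the open ball, with $B_R:=B_R(e)$. The volume of a set $E$ is $|E|$. We identify each $T_xG$ with $\g$ by left translation. The unit normal of a hypersurface $\Sigma\subset G$ then becomes a map
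\[
\gamma\colon\Sigma\to\g,
\]
whose values do not change when $\Sigma$ is left translated. We say that $\Sigma$ is \emph{tangent to} a subspace $\fa\subset\g$ if $\gamma\perp\fa$ everywhere. For $\xi\in\g$, the right invariant field $\xi^*$ is a Killing field, and under our identification
\[
\xi^*(x)=\Ad_{x^{-1}}\xi .
\]

We use the theorem of Guivarc'h \cite{Gui} and Jenkins \cite{Jen}: a connected Lie group $G$ has polynomial growth if and only if all eigenvalues of all the maps $\Ad_x$, $x\in G$, have modulus one.

\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem \ref{thm:main} when $X$ is a simply connected Lie group of polynomial growth with a left invariant metric.
\end{lemma}

\begin{proof}
Write $X=G_0/K$, where $G_0$ is the identity component of the isometry group and $K$ is compact. Choose an $\Ad K$-invariant splitting $\g=\mathfrak k\oplus\mathfrak m$ and declare it orthogonal. Give $\mathfrak m$ the inner product coming from $X$, and give $\mathfrak k$ an $\Ad K$-invariant one. For the resulting left invariant metric, $\pi\colon G_0\to X$ is a Riemannian submersion with compact, congruent, totally geodesic fibers. Hence $G_0$ has polynomial growth.

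Since the fibers are minimal, the horizontal lift of a local unit normal $N$ has divergence $(\divg N)\circ\pi$. So a CMC foliation of $X$ pulls back to a CMC foliation of $G_0$, and one is minimal exactly when the other is. Finally, lift to the universal cover of $G_0$. It has the same adjoint group, and therefore has polynomial growth.
\end{proof}

From now until the end of Section \ref{sec:key}, $G$ is a connected, simply connected Lie group of dimension $n+1\ge2$ and of polynomial growth, with a left invariant metric. Every codimension one foliation of $G$ has a global unit normal $N$.

The next lemma is due to Conze and Guivarc'h \cite{CG}. We recall the short argument.

\begin{lemma}\label{lem:flag}
There are ideals $0=\g_0\subset\g_1\subset\dots\subset\g_m=\g$ such that $\Ad(G)$ acts on each $\g_i/\g_{i-1}$ as a bounded group of linear maps. Moreover,
\begin{equation}\label{eq:trace}
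\tr\big(\ad\xi|_{\fa}\big)=0\qquad\text{for every }\xi\in\g\text{ and every ideal }\fa\subset\g .
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal chain of $\Ad(G)$-invariant subspaces; these are ideals. Let $\Gamma$ be the group induced on one of the quotients. It acts irreducibly, so its linear span is a simple algebra, on which the form $(S,S')\mapsto\tr(SS')$ is nondegenerate. Choose a basis $S_1,\dots,S_r\in\Gamma$ of this algebra. For $S\in\Gamma$, the numbers $\tr(SS_j)$ are bounded by the dimension of the quotient, because all eigenvalues have modulus one. Hence $\Gamma$ is bounded.

The real linear map $\ad\xi|_{\fa}$ has purely imaginary eigenvalues, which gives \eqref{eq:trace}.
\end{proof}

\subsection{Preliminary identities}

The following formulas of Barbosa, Kenmotsu, and Oshikiri hold in any Riemannian manifold.

\begin{lemma}[Proposition 2.14 in \cite{BKO}]\label{lem:BKO}
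For a codimension one foliation and a vector field $Y$ tangent to its leaves,
\[
\divg Y=\divg_LY-\langle Y,T\rangle,\qquad \divg T=q-N(h).
\]
\end{lemma}

The next identity is due to Sampaio and da Silva \cite[Lemma 3.2]{SS26a}; see also \cite{SS26b}.

\begin{lemma}\label{lem:T}
If $\kappa\in C^1(G)$ is constant along the leaves and $\psi\in C_c^\infty(G)$, then
\[
\int_G\kappa\,\langle\nabla\psi,T\rangle=\int_G\kappa\,\big(\tr_{TL}\Hess\psi+h\,N(\psi)\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:BKO}, $\divg(\kappa\nabla^L\psi)=\kappa(\Delta_L\psi-\langle\nabla\psi,T\rangle)$. Integrate, and use $\Delta_L\psi=\tr_{TL}\Hess\psi+hN(\psi)$.
\end{proof}

We also recall two standard facts about a hypersurface $\Sigma$ with constant $h$ (see \cite{BdCE}). First, the normal component $v$ of a Killing field satisfies the Jacobi equation
\begin{equation}\label{eq:jacobi}
\Delta_\Sigma v+qv=0 .
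\end{equation}
Second, $\Sigma$ is a critical point of $\mathrm{Area}-h\,\mathrm{Vol}$, where the volume is measured on the side into which $N$ points. The second variation with compactly supported normal speed $f$ is
\[
Q(f):=\int_\Sigma\big(|\nabla f|^2-qf^2\big).
\]
We call $\Sigma$ \emph{stable} if $Q(f)\ge0$ for all compactly supported Lipschitz functions $f$.

\subsection{Almost minimizing boundaries}

Let $\Lambda>0$. A set $W\subset G$ of locally finite perimeter is \emph{$\Lambda$-minimizing} if
\begin{equation}\label{eq:Lambda}
\Per(W;U)\le\Per(F;U)+\Lambda\,|W\triangle F|
\end{equation}
whenever $U$ is bounded and open and $W\triangle F\Subset U$. As usual, $\partial W$ denotes the support of the perimeter measure. We write $\Sigma_W$ for the reduced boundary, oriented by the inner normal.

We need the following classical facts; see \cite{Tam} and \cite[Chapters 21--28]{Mag}. Their proofs are local and apply to smooth Riemannian metrics. By homogeneity, the constants depend only on $G$, its metric, and $\Lambda$.

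\begin{enumerate}
\item[(M1)] For $x\in\partial W$ and $0<r\le1$, one has $C^{-1}r^n\le\cH^n(\Sigma_W\cap B_r(x))\le Cr^n$.
\item[(M2)] $\Sigma_W$ is an embedded $C^{1,\alpha}$ hypersurface, for some $\alpha>0$, and it is open in $\partial W$. The set $\partial W\setminus\Sigma_W$ is empty for $n\le6$, and has Hausdorff dimension at most $n-7$ otherwise.
\item[(M3)] Let $W_j$ be $\Lambda$-minimizing sets with $e\in\partial W_j$. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a $\Lambda$-minimizing set $W$, with the same $\Lambda$, and $e\in\partial W$. Each point of $\Sigma_W$ has a coordinate neighborhood in which $W$, and $W_j$ for large $j$, are epigraphs of functions $u$ and $u_j$, with $u_j\to u$ in $C^{1,\alpha}$.
\end{enumerate}

Suppose that in (M3) each $\Sigma_{W_j}$ has constant $h=t_j$, and that $t_j\to t$. Then $u$ is a weak solution of the corresponding equation with constant $t$. By elliptic regularity, $\Sigma_W$ is smooth and has $h=t$.

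Covering $\partial W\cap B_R(x)$ by unit balls centered at a maximal $1$-separated subset, we obtain from (M1) that
\begin{equation}\label{eq:area}
\cH^n(\Sigma_W\cap B_R(x))\le C\,|B_{R+1}|\qquad\text{for all }x\in G,\ R>0 .
\end{equation}

\section{Key results}\label{sec:key}

\subsection{A bound for the mean curvature}

The following lemma is a consequence of \cite[Theorem A]{SS26b}. Under polynomial growth it has a short proof, by the vector field and cutoff argument of \cite{SS26a} with a truncation as in \cite{SS26b}, and we include it.

\begin{lemma}\label{lem:bounded}
For every CMC foliation of $G$, the function $h$ is bounded.
\end{lemma}

\begin{proof}
Fix $c>0$ with $\Ric\ge-c^2/(2n)$, so that $q\ge h^2/(2n)$ on $\{h>c\}$. Fix an integer $k\ge4n$ such that $R^{-k-1}|B_{2R+1}|\to0$ as $R\to\infty$. Put $\varphi(t):=(t-c)_+^k$ and
\[
V:=\varphi(h)N+\varphi'(h)T,\qquad I:=(h-c)_+^{k-1}h^2,\qquad J:=(h-c)_+^{k-1}h .
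\]
Since $(h-c)_+\le h$ where these functions are nonzero, $J\le I^{k/(k+1)}$. As $T(h)=0$, Lemma \ref{lem:BKO} gives
\[
\divg V=\varphi'(h)\,q-h\,\varphi(h)\ge\Big(\frac{k}{2n}-1\Big)I\ge I .
\]

Let $\vartheta\in C_c^\infty(B_1)$ be nonnegative with integral one, and set
\[
\rho(x):=\int_Gd(e,z)\,\vartheta(x^{-1}z)\,dz .
\]
Then $|\rho-d(e,\cdot)|\le1$. Subtracting the constant $d(e,x_0)$ under the integral before differentiating at $x_0$, we see by left invariance that $\nabla\rho$ and $\Hess\rho$ are bounded. Let $\chi_0\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$ put $\psi:=\chi_0(\rho/R)^{2k+2}$. This function vanishes outside $B_{2R+1}$, and
\[
|\nabla\psi|+\|\Hess\psi\|\le\frac CR\,\psi^{k/(k+1)} .
\]

Let $S:=\int_GI\psi$. By Lemma \ref{lem:T} with $\kappa=\varphi'(h)$, and by H\"older's inequality,
\begin{align*}
S\le\int_G\psi\divg V
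&=-\int_G\big(\varphi(h)+h\varphi'(h)\big)N(\psi)-\int_G\varphi'(h)\tr_{TL}\Hess\psi\\
&\le\frac CR\int_GJ\,\psi^{k/(k+1)}
\le\frac CR\,S^{k/(k+1)}\,|B_{2R+1}|^{1/(k+1)} .
\end{align*}
Thus $S\le CR^{-k-1}|B_{2R+1}|$. Letting $R\to\infty$ gives $I\equiv0$, that is, $h\le c$. Replacing $N$ by $-N$ gives $h\ge-c$.
\end{proof}

\subsection{Extremal sets}

The regular boundary of a $\Lambda$-minimizing set always satisfies $|h|\le\Lambda$ in the weak sense. We call $W$ \emph{$\Lambda$-extremal} if it is $\Lambda$-minimizing, $\partial W\ne\emptyset$, and $\Sigma_W$ is smooth with $h\equiv\Lambda$. Left translates of $\Lambda$-extremal sets are $\Lambda$-extremal, and so are their limits as in (M3).

The next proposition uses closed leaves at regular values of $h$, as in \cite{MP16}. The idea of looking for stability where the mean curvature is largest comes from \cite{MPR}.

\begin{proposition}\label{prop:existence}
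Suppose that $G$ has a CMC foliation which is not minimal, and let $\Lambda:=\sup|h|$. Then $G$ contains a $\Lambda$-extremal set.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bounded}, $0<\Lambda<\infty$. Changing the sign of $N$ if necessary, we assume that $\sup h=\Lambda$.

The function $h$ is not constant. Indeed, $w:=\exp(-\varepsilon d(e,\cdot))$ is integrable for every $\varepsilon>0$. If $h\equiv\Lambda$, integration by parts gives
\[
\Lambda\int_Gw=-\int_Gw\divg N=\int_GN(w)\le\varepsilon\int_Gw,
\]
which is false for $\varepsilon<\Lambda$.

Hence $h(G)$ is a nondegenerate interval. By Sard's theorem, there are regular values $t_j\in h(G)$ with $t_j\to\Lambda$. Let $L_j$ be a component of $h^{-1}(t_j)$. It is a properly embedded hypersurface. Since $h$ is constant along the leaves, $N$ is normal to $L_j$, and $L_j$ has $h=t_j$. As $G$ is simply connected, $L_j$ separates $G$ into two domains. Let $W_j$ be the one into which $N$ points.

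Let $F$ have locally finite perimeter, with inner normal $N_F$, and let $W_j\triangle F\Subset U$. The Gauss--Green formula for the field $N$ gives
\[
\int_{\partial^*F\cap U}\langle N,N_F\rangle-\Per(W_j;U)=\int_G(\mathbf 1_F-\mathbf 1_{W_j})\,h .
\]
Since $|N|=1$ and $|h|\le\Lambda$, the set $W_j$ is $\Lambda$-minimizing. Choose $x_j\in L_j$. By (M3) and the remark following it, a subsequence of $x_j^{-1}W_j$ converges to a $\Lambda$-extremal set.
\end{proof}

\begin{lemma}\label{lem:stable}
If $W$ is $\Lambda$-extremal, then $\Sigma_W$ is stable.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\Sigma_W)$ be nonnegative. For small $|s|$, move $\Sigma_W$ along its inner normal geodesics by the signed distance $sf$, and let $W_s$ be the resulting set. Take a bounded open set $U$ containing the support of $f$, and put
\[
E(s):=\Per(W_s;U)-\Lambda|W_s\cap U| .
\]
For $s\ge0$ we have $W_s\subset W$, so \eqref{eq:Lambda} says that $E(s)\ge E(0)$. Since $h\equiv\Lambda$, we have $E'(0)=0$ and $E''(0)=Q(f)$. Thus $Q(f)\ge0$. By approximation, this holds for every nonnegative Lipschitz $f$ with compact support. The general case follows from $Q(f)=Q(|f|)$.
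\end{proof}

\subsection{The integral inequality}

On a parabolic stable hypersurface, a bounded Jacobi function cannot change sign; see \cite{MaPR}. A flux argument in the style of Heinz and Chern \cite{Chern} can then be applied to it. Polynomial growth does not imply parabolicity, and the following estimate takes the place of these two steps.

\begin{proposition}\label{prop:int}
Let $\Sigma$ be a Riemannian manifold without boundary, not necessarily complete or connected. Let $a\ge0$, $\Lambda>0$, and let $q\ge-a$ be a smooth function such that $Q(f)=\int_\Sigma(|\nabla f|^2-qf^2)\ge0$ for all compactly supported Lipschitz $f$. Suppose that a smooth function $v$ and a smooth vector field $Y$ satisfy
\[
|v|\le1,\qquad|Y|\le1,\qquad\Delta v+qv=0,\qquad\divg Y=\Lambda v .
\]
Let $0<\varepsilon\le\frac12$, and let $\eta$ be a compactly supported Lipschitz function with $\int_\Sigma|\nabla\eta|^2\le\varepsilon^2\int_\Sigma\eta^2$. Then
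\begin{equation}\label{eq:int}
\int_\Sigma|v|\,\eta^2\le\frac{C}{|\log\varepsilon|}\int_\Sigma\eta^2,
\end{equation}
where $C$ depends only on $a$ and $\Lambda$.
\end{proposition}

\begin{proof}
We may assume that $\int\eta^2=1$. The hypotheses are unchanged when $(v,Y)$ is replaced by $(-v,-Y)$, so it suffices to estimate $\int v_+\eta^2$.

We first show that $\int qv_+\eta^2$ is small. Testing the equation for $v$ with $v_+\eta^2$ gives
\begin{equation}\label{eq:Qplus}
Q(v_+\eta)=\int v_+^2|\nabla\eta|^2\le\varepsilon^2 .
\end{equation}
From $q\ge-a$ and $Q(\eta)\ge0$ we get
\[
Q(\eta)\le\varepsilon^2+a,\qquad\int q_+\eta^2\le\int q\eta^2+a\le\varepsilon^2+a .
\]
Therefore $\int|\nabla(v_+\eta)|^2=Q(v_+\eta)+\int qv_+^2\eta^2\le C$, and hence
\begin{equation}\label{eq:cacc}
\int|\nabla v_+|^2\eta^2\le C .
\end{equation}
Since $Q$ is nonnegative, its bilinear form satisfies the Cauchy--Schwarz inequality. By \eqref{eq:Qplus},
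\[
\Big|\int\langle\nabla(v_+\eta),\nabla\eta\rangle-\int qv_+\eta^2\Big|\le Q(v_+\eta)^{1/2}Q(\eta)^{1/2}\le C\varepsilon .
\]
The first integral on the left has absolute value at most $C\varepsilon$. Consequently,
\begin{equation}\label{eq:small}
\int qv_+\eta^2\le C\varepsilon .
\end{equation}

Next, put $\ell:=\frac12|\log\varepsilon|$ and define the Lipschitz functions
\[
\psi(t):=
\begin{cases}
0,&t\le\varepsilon,\\
\ell^{-1}\log(t/\varepsilon),&\varepsilon\le t\le\sqrt\varepsilon,\\
1,&t\ge\sqrt\varepsilon,
\end{cases}
\qquad
\beta(t):=\int_{-\infty}^t\psi'(s)^2\,ds .
\]
Let $b:=\beta(\sqrt\varepsilon)$ be the maximum of $\beta$. For $\varepsilon\le t\le\sqrt\varepsilon$ we have $b-\beta(t)=\ell^{-2}(t^{-1}-\varepsilon^{-1/2})$. It follows that
\begin{equation}\label{eq:beta}
b\le\frac1{\varepsilon\ell^2},\qquad 0\le t_+\big(b-\beta(t)\big)\le\frac1{\ell^2}\quad\text{for all }t\in\R .
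\end{equation}
We test the equation for $v$ with $\beta(v)\eta^2$, which vanishes on $\{v\le0\}$. Using \eqref{eq:cacc}, \eqref{eq:small}, \eqref{eq:beta}, and $q\ge-a$, we obtain
\begin{equation}\label{eq:energy}
\begin{aligned}
\int|\nabla(\psi\circ v)|^2\eta^2
&=\int qv_+\beta(v)\eta^2-2\int\beta(v)\,\eta\,\langle\nabla v_+,\nabla\eta\rangle\\
&\le b\int qv_+\eta^2-\int qv_+\big(b-\beta(v)\big)\eta^2+Cb\varepsilon\\
&\le Cb\varepsilon+\frac a{\ell^2}\le\frac C{\ell^2}.
\end{aligned}
\end{equation}

Finally, we test $\divg Y=\Lambda v$ with $\psi(v)\eta^2$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\Lambda\int v\,\psi(v)\,\eta^2\le\int|\nabla(\psi\circ v)|\,\eta^2+2\int|\eta|\,|\nabla\eta|\le\frac C\ell+2\varepsilon .
\]
Since $v_+\le v\psi(v)+\sqrt\varepsilon$ and $\varepsilon\le\sqrt\varepsilon\le C/\ell$, this proves \eqref{eq:int}.
\end{proof}

\subsection{Killing fields modulo an ideal}

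In this subsection and the next, $\fa:=\g_{i-1}$ and $\fb:=\g_i$ are consecutive ideals from Lemma \ref{lem:flag}. We denote by $\gamma_{\fb}$ the orthogonal projection of $\gamma$ onto $\fb$, and we fix a basis $\xi_1,\dots,\xi_r$ of a complement of $\fa$ in $\fb$.

\begin{lemma}\label{lem:killing}
Let $\Sigma\subset G$ be a smooth hypersurface with $h\equiv\Lambda$ which is tangent to $\fa$. For $\xi\in\fb$, put $v_\xi:=\langle\xi^*,N\rangle$. Then:
\begin{enumerate}
\item[(i)] $v_\xi$ is a bounded solution of \eqref{eq:jacobi};
\item[(ii)] there is a bounded smooth vector field $Y_\xi$ on $\Sigma$ with $\divg_\Sigma Y_\xi=\Lambda v_\xi$;
\item[(iii)] $|\gamma_{\fb}|\le C\,(|v_{\xi_1}|+\dots+|v_{\xi_r}|)$ on $\Sigma$, for some constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_p$ be an orthonormal basis of $\fa$, regarded as left invariant fields, and write
\[
\xi^*=Z+U,\qquad U:=\sum_{j=1}^py_jE_j,\qquad y_j(x):=\langle\Ad_{x^{-1}}\xi,E_j\rangle .
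\]
The length of $Z(x)$ is the norm of the class of $\Ad_{x^{-1}}\xi$ in $\fb/\fa$. So $Z$ is bounded, by Lemma \ref{lem:flag}. Since $\gamma\perp\fa$, we have $v_\xi=\langle Z,N\rangle$, and (i) follows.

For an ambient vector field, let $\divg_\Sigma$ denote the trace of its covariant derivative over $T\Sigma$. We claim that
\begin{equation}\label{eq:U}
\divg_\Sigma U=\divg U-\langle\nabla_NU,N\rangle=0 .
\end{equation}
By \eqref{eq:trace}, $\divg E_j=-\tr\ad E_j=0$. Writing $\zeta:=\Ad_{x^{-1}}\xi$, we have $E_j(y_j)=\langle[\zeta,E_j],E_j\rangle$ at $x$. Using \eqref{eq:trace} again,
\[
\divg U=\sum_jE_j(y_j)=\tr(\ad\zeta|_{\fa})=0 .
\]
On $\Sigma$ we have $\langle E_j,N\rangle=0$, so the Koszul formula gives
\[
\langle\nabla_NU,N\rangle=\sum_jy_j\langle\nabla_NE_j,N\rangle=\sum_jy_j\langle[\gamma,E_j],\gamma\rangle .
\]
This vanishes because $[\gamma,E_j]\in\fa$, which proves \eqref{eq:U}.

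As $\xi^*$ is a Killing field, $\divg_\Sigma\xi^*=0$, and hence $\divg_\Sigma Z=0$. The field $Y_\xi:=Z-v_\xi N$ is bounded and tangent to $\Sigma$, and
\[
\divg_\Sigma Y_\xi=-v_\xi\divg_\Sigma N=\Lambda v_\xi .
\]
This is (ii).

Finally, $v_\xi$ is linear in $\xi$ and vanishes for $\xi\in\fa$. For a unit vector $\zeta\in\fb$ and $x\in\Sigma$, we have $\langle\gamma(x),\zeta\rangle=v_{\Ad_x\zeta}(x)$. By Lemma \ref{lem:flag}, $\Ad_x\zeta$ is congruent modulo $\fa$ to a combination of $\xi_1,\dots,\xi_r$ with coefficients bounded independently of $x$ and $\zeta$. This gives (iii).
\end{proof}

\subsection{Enlarging the ideal}

\begin{proposition}\label{prop:step}
If there is a $\Lambda$-extremal set $W$ with $\Sigma_W$ tangent to $\fa$, then there is a $\Lambda$-extremal set $W'$ with $\Sigma_{W'}$ tangent to $\fb$.
\end{proposition}

\begin{proof}
Write $\Sigma:=\Sigma_W$. It is stable by Lemma \ref{lem:stable}, and $q\ge\Ric(N,N)$ is bounded below. For $0<\varepsilon\le\frac14$, put
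\[
\eta_\varepsilon:=\exp\big(-\varepsilon\,d(e,\cdot)\big).
\]
Then $|\nabla\eta_\varepsilon|\le\varepsilon\eta_\varepsilon$ almost everywhere on $\Sigma$. By \eqref{eq:area} and polynomial growth, $0<\int_\Sigma\eta_\varepsilon^2<\infty$.

The function $\eta_\varepsilon$ is a limit in $W^{1,2}(\Sigma)$ of Lipschitz functions with compact support in $\Sigma$. To see this, first multiply it by a $1$-Lipschitz cutoff equal to one on a large ball. The singular points in the support of the product form a compact set. If this set is nonempty, then by (M2), for any $\delta>0$, it is covered by finitely many balls $B_{r_j}(z_j)$ with $z_j\in\partial W$, $r_j\le\frac12$, and $\sum r_j^{n-2}<\delta$. The function
\[
\theta:=\min\Big\{1,\ \min_j\big(r_j^{-1}d(z_j,\cdot)-1\big)_+\Big\}
\]
vanishes on these balls. By (M1), both $\int_\Sigma|\nabla\theta|^2$ and $\cH^n(\Sigma\cap\{\theta\ne1\})$ are at most $C\delta$. Multiplying by $\theta$ gives the required approximation.

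Sufficiently close approximations satisfy the hypothesis of Proposition \ref{prop:int} with $2\varepsilon$ in place of $\varepsilon$. We apply that proposition to constant multiples of the pairs $(v_{\xi_j},Y_{\xi_j})$ from Lemma \ref{lem:killing}, pass to the limit, and use part (iii) of the lemma. The result is
\begin{equation}\label{eq:mean}
\int_\Sigma|\gamma_{\fb}|\,\eta_\varepsilon^2\le\frac C{|\log2\varepsilon|}\int_\Sigma\eta_\varepsilon^2,
\end{equation}
with $C$ independent of $\varepsilon$.

Fix $R>0$ and set $\mu_R(x):=\int_{\Sigma\cap B_R(x)}|\gamma_{\fb}|$. If $d(x,y)<R$, then $\eta_\varepsilon(x)\le\exp(\varepsilon R)\,\eta_\varepsilon(y)$. By Fubini's theorem and \eqref{eq:area},
\[
\int_\Sigma\mu_R\,\eta_\varepsilon^2\le C\exp(2\varepsilon R)\,|B_{R+1}|\int_\Sigma|\gamma_{\fb}|\,\eta_\varepsilon^2 .
\]
Together with \eqref{eq:mean}, this yields
\[
\inf_\Sigma\mu_R\le\frac{C\exp(2\varepsilon R)\,|B_{R+1}|}{|\log2\varepsilon|}.
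\]
Letting $\varepsilon\to0$, we conclude that $\inf_\Sigma\mu_R=0$ for every $R$.

Choose $x_j\in\Sigma$ with $\mu_j(x_j)\le1/j$, and put $W_j:=x_j^{-1}W$. These sets are $\Lambda$-extremal and $e\in\partial W_j$. Since $\gamma$ is unchanged by left translations,
\[
\int_{\Sigma_{W_j}\cap B_j}|\gamma_{\fb}|\le\frac1j .
\]
By (M3), a subsequence converges to a $\Lambda$-extremal set $W'$, and the boundaries converge in $C^1$ near each point of $\Sigma_{W'}$. Hence $\gamma_{\fb}\equiv0$ on $\Sigma_{W'}$.
\end{proof}

\section{Proof of the main results}

\subsection{Solution of Problem \ref{problem:main}}

\begin{theorem}\label{thm:main}
Let $X$ be a connected homogeneous Riemannian manifold with polynomial volume growth. Then every leaf of a CMC foliation of $X$ is minimal.
\end{theorem}

\begin{proof}
The case $\dim X=1$ is trivial. By Lemma \ref{lem:reduction}, we may assume that $X$ is a group $G$ as in Section \ref{sec:key}. Suppose that some leaf is not minimal. By Proposition \ref{prop:existence}, $G$ contains a $\Lambda$-extremal set for some $\Lambda>0$. Its regular boundary is tangent to $\g_0=0$.

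Applying Proposition \ref{prop:step} for $i=1,\dots,m$, we obtain a $\Lambda$-extremal set $W$ such that $\Sigma_W$ is tangent to $\g_m=\g$. By (M1), $\Sigma_W$ is nonempty. Its unit normal is then orthogonal to all of $\g$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:nil}
Every CMC foliation of a connected nilpotent Lie group, with any left invariant metric, is minimal. Moreover, Conjecture \ref{conj:hom} holds for all left invariant metrics on $\mathrm{Nil}_3$ and on $\widetilde{\mathrm E}(2)$.
\end{corollary}

\begin{proof}
In a connected nilpotent group, every $\Ad_x$ is unipotent. In $\widetilde{\mathrm E}(2)$, the eigenvalues of $\Ad_x$ are $1$ and those of a plane rotation. So these groups have polynomial growth, and Theorem \ref{thm:main} gives $H\equiv0$. In particular, Conjecture \ref{conj:nil} holds.
\end{proof}

\subsection{Classification in the compact case}

\begin{theorem}\label{thm:compact}
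Let $X$ be a compact connected homogeneous Riemannian manifold. A codimension one foliation of $X$ is a CMC foliation if and only if it is defined by a nonzero harmonic one-form. In particular, $X$ has a CMC foliation if and only if $b_1(X)>0$.
\end{theorem}

\begin{proof}
Let $G_0$ be the identity component of the isometry group of $X$. It is compact. We regard the elements of its Lie algebra $\g$ as Killing fields, and we fix an $\Ad$-invariant inner product $(\cdot,\cdot)$ on $\g$.

A harmonic one-form $\alpha\ne0$ is $G_0$-invariant, since $G_0$ acts trivially on cohomology. So it has constant length. As $\alpha$ is closed and coclosed, it defines a foliation whose unit normal is divergence free. This foliation is minimal.

Conversely, let $\F$ be a CMC foliation. By Theorem \ref{thm:main}, $h\equiv0$. For a local unit normal $N$, define $v(x)\in\g^*$ by
\[
v(x)(\xi):=\langle\xi(x),N(x)\rangle .
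\]
The Killing fields span every tangent space, so $v$ has no zeros. Write $v=F\sigma$ with $F>0$ and $|\sigma|=1$. The objects $F$, $T$, $q$, and $|\nabla^L\sigma|^2$ do not depend on the sign of $N$, so they are defined on all of $X$.

Each component of $v$ solves \eqref{eq:jacobi} on each leaf. Taking the inner product of $\Delta_Lv+qv=0$ with $\sigma$, we get
\[
\Delta_LF+qF=F\,|\nabla^L\sigma|^2 .
\]
By Lemma \ref{lem:BKO},
\[
\divg(\nabla^LF+FT)=\Delta_LF-\langle\nabla^LF,T\rangle+\langle\nabla F,T\rangle+qF=F\,|\nabla^L\sigma|^2 .
\]
Integration over $X$ shows that $\sigma$ is locally constant along the leaves. Thus, for each leaf $L$, the hyperplane
\[
\fs_L:=\ker v(x)=\{\xi\in\g:\xi(x)\in T_xL\}
\]
does not depend on $x\in L$. It consists of the Killing fields that are everywhere tangent to $L$, so it is a subalgebra. These fields span each $T_xL$, and they are complete on $L$, because they are bounded and $L$ is complete. Hence $L$ is an orbit of the connected subgroup $S_L$ with Lie algebra $\fs_L$.

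Let $\omega\ne0$ be orthogonal to $\fs_L$. For $\xi\in\fs_L$, the skew-symmetric map $\ad\xi$ preserves $\fs_L$. So it preserves the line $\R\omega$ and vanishes on it. Therefore $\omega$ is central, $[\g,\g]\subset\fs_L$, and $S_L$ is a normal subgroup.

Suppose that $\fs_L\ne\fs_{L'}$ for two leaves $L$ and $L'$. Then $G_0=S_{L'}S_L$. Given $x\in L$ and $x'\in L'$, we can write $x'=s'sx$ with $s\in S_L$ and $s'\in S_{L'}$. The point $sx=(s')^{-1}x'$ lies in both leaves, which is impossible. So one hyperplane $\fs=\omega^\perp$ serves for all leaves.

If $\xi(x)=0$, then $\xi\in\fs$. The formula $\alpha(\xi(x)):=(\omega,\xi)$ therefore defines a nonzero $G_0$-invariant one-form on $X$, whose kernel is tangent to $\F$. It is closed, because it is constant on each Killing field and vanishes on their brackets. Its codifferential is a $G_0$-invariant function with integral zero, so it vanishes. Thus $\alpha$ is harmonic. The last assertion follows from the Hodge theorem.
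\end{proof}

\end{document}
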